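# Testing the nefness of anticanonical bundles on one fiber

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a complex projective variety with mild singularities and let $\alpha:X\to \mathrm{Alb}(X)$ be its Albanese map. If $-K_X$ is nef, then $\alpha$ is a fiber bundle ([Ca19], [Wa22]). We ask what happens when $-K_X$ is allowed to be negative on some curves, provided these curves stay away from one fiber of $\alpha$.

Demailly, Peternell and Schneider studied this situation in [DPS01, Section 4]. They assume that $X$ is terminal or canonical, that $-K_X$ is pseudo-effective, and that the non-nef locus of $-K_X$, formed from the curves of negative degree, does not map onto $\alpha(X)$. They prove that $\alpha$ is surjective, and they ask whether $\pi_1(X)$ is almost abelian. We show that their hypothesis excludes negative curves altogether.

**Theorem.** *Let $(X,\Delta)$ be a projective klt pair. Let $f:X\to Y$ be a surjective morphism with connected fibers onto a projective manifold of positive dimension, and fix $y\in Y$.*

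*(a) If $-(K_{X/Y}+\Delta)$ is non-negative on every curve that meets $f^{-1}(y)$ and is not contained in it, then $-(K_{X/Y}+\Delta)$ is nef.*

*(b) If $Y$ is not uniruled, the same holds for $-(K_X+\Delta)$. Here $f$ may be merely almost holomorphic.*

**Corollary.** *Let $X$ be a projective klt variety. If some non-empty fiber of $\alpha$ meets no curve $C$ with $K_X\cdot C>0$, then $-K_X$ is nef and $\alpha$ is a surjective fiber bundle. If moreover $X$ is smooth or a threefold, then $\pi_1(X)$ is almost abelian.*

This answers the question of [DPS01] for manifolds of any dimension and for singular threefolds. For singular varieties of higher dimension it reduces the question to the case where $-K_X$ is nef, which we do not treat.

The closest earlier result is due to Ejiri, Iwai and Matsumura [EIM23]: for a fibration of projective manifolds, $-K_{X/Y}$ is nef if its restricted base locus $\mathbf B_-(-K_{X/Y})$ does not dominate $Y$. Every negative curve lies in the restricted base locus, so (a) contains their result. A restricted base locus can, however, dominate $Y$ while all the negative curves lie in a single fiber, as in (4.5). Statements with a hypothesis on curves alone were obtained in [PS98, Section 1] for certain irregular threefolds with a Mori fibration, allowing finitely many negative rational curves.

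As in the work of Cao and Höring ([Ca19], [CH19]; see also [CCM21], [PZ19]), the proof aims at the flatness of direct images. Our hypothesis gives no control of base loci, so positivity theorems cannot be applied to $-K_{X/Y}$ itself. Over a base curve we get round this by adding a relatively ample divisor, since the nefness of the sum is then decided by the multisections. This is done in Section 1. In Section 2 we construct a model of $f$ that can be restricted to all curves through a very general point of the base. In Section 3 we pass from these curves to the whole base with a theorem of Höring and Peternell on almost nef vector bundles. Section 4 contains the applications and shows that klt cannot be weakened to log canonical.

## 0. Preliminaries

**(0.1)** We work over $\mathbf C$. Curves are irreducible and projective. A $\mathbf Q$-Cartier divisor is pseudo-effective if its pull-back to a desingularisation is. Numerical equivalence is written $\equiv$.

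If a $\mathbf Q$-Cartier divisor $M$ has degree zero on all curves through a very general point, then $M\equiv0$. Indeed, on a desingularisation of dimension $n$ we get $M\cdot A^{n-1}=0$ for every ample $A$, and the Hodge index theorem applies.

**(0.2)** Let $X$ be normal projective and let $Y$ be smooth projective of positive dimension. A rational map $f:X\dashrightarrow Y$ is an *almost holomorphic fibration* if it restricts to a proper surjective morphism $X^\circ\to Y^\circ$ with connected fibers between non-empty open sets. By a fiber of $f$ we mean a fiber $X_y$ with $y\in Y^\circ$.

A closed subvariety $W\subset X$ is *horizontal* if $f(W\cap X^\circ)=Y^\circ$. A divisor is *vertical* if it has no horizontal component. A $\mathbf Q$-Cartier divisor $L$ is *almost nef over $Y$* if $L|_W$ is pseudo-effective for every horizontal $W$.

**0.3 Lemma.** *(1) Let $L$ be a $\mathbf Q$-Cartier divisor on a projective variety $W$ that is not pseudo-effective. Then every finite subset of $W$ lies on a curve $C$ with $L\cdot C<0$.*

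*(2) In the situation of (0.2), suppose that $L$ is non-negative on all curves that meet a fixed fiber and are not contained in it. Then $L$ is almost nef over $Y$.*

*(3) If $L$ is almost nef over $Y$ and $y$ is very general, then $L$ is non-negative on every curve meeting $X_y$.*

**Proof.** (1) We may assume $w=\dim W\ge2$. By [BDPP13] there are a desingularisation $W'\to W$ and ample divisors $A_i$ on $W'$ with $L\cdot A_1\cdots A_{w-1}<0$. Blow up one point of $W'$ over each given point, and let $E$ be the sum of the exceptional divisors. For $k\gg0$ the divisors $kA_i-E$ are ample, and their product with $L$ is still negative. A general complete intersection of large multiples of these divisors is an irreducible curve meeting every component of $E$. Its image is the required curve.

(2) Suppose that $W$ is horizontal and $L|_W$ is not pseudo-effective. Apply (1) to one point of $W$ in the fixed fiber and one point outside it.

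(3) The curves of negative degree form countably many irreducible families. The closure $W$ of the locus swept out by one family is covered by negative curves, so $L|_W$ is not pseudo-effective. Hence $f(W\cap X^\circ)$ is a proper closed subset of $Y^\circ$. Choose $y$ outside all these subsets. ∎

**(0.4)** A vector bundle is *numerically flat* if it and its dual are nef. We shall use the following known facts.

(1) Let $V$ be a vector bundle on a smooth curve $B$ and let $t\in\mathbf R$. Then $\mu_{\min}(V)\ge t$ if and only if $\deg Q\ge t\deg\beta$ for every finite map $\beta:B'\to B$ of smooth curves and every quotient line bundle $Q$ of $\beta^*V$. Tensor products and symmetric powers of semistable bundles are semistable. See [La04, Section 6.4].

(2) Let $V$ be a vector bundle with $c_1(V)=0$ on a projective manifold. If $V$ is nef on every curve not contained in a fixed countable union of proper subvarieties, then $V$ is numerically flat [HP19, Theorem 1.8].

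(3) Let $g:Z\to B$ be a projective morphism with connected fibers from a normal variety onto a smooth curve. Let $H$ be $g$-very ample, with relative section algebra generated in degree one. If $g_*\mathcal O(kH)$ is numerically flat for all $k\ge1$, then $g$ is analytically locally trivial. This is Cao's criterion. It rests on [Si92]; see [Ca19] and [MW21, Section 2].

## 1. Fibrations over a curve

**(1.1)** In this section $g:Z\to B$ is a flat projective morphism onto a smooth curve. Its fibers are reduced and connected of dimension $d$, and the general fiber is normal. We write $F$ for the class of a fiber. A *multisection* is a curve mapping onto $B$.

The map $g$ is smooth outside a set of codimension two, and $Z$ is normal by Serre's criterion. We fix an effective $\mathbf Q$-divisor $\Theta$ such that $K_Z+\Theta$ is $\mathbf Q$-Cartier and $(Z,\Theta)$ is klt over the generic point of $B$. Put
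$$L=-(K_{Z/B}+\Theta).$$
These assumptions are preserved by any finite base change of smooth curves, and $L$ is then replaced by its pull-back. This is checked on the smooth locus of $g$.

We need the following form of the semipositivity theorem of Fujita, Kawamata and Viehweg.

**1.2 Lemma.** *Let $P$ be a Cartier divisor with*
$$P\equiv K_{Z/B}+\Theta+N+tF,$$
*where $t\in\mathbf R$ and $N$ is a nef and $g$-ample real class. If $V=g_*\mathcal O(P)$ is non-zero, then $\mu_{\min}(V)\ge t$.*

**Proof.** Suppose not. By (0.4)(1) and flat base change, we may assume that $V$ has a quotient line bundle $Q$ with $\deg Q<t$. Then
$$P+g^*(K_B-Q)-(K_Z+\Theta)\equiv N+(t-\deg Q)F$$
is ample. Let $\mathcal J$ be the multiplier ideal of $(Z,\Theta)$ and put $V_0=g_*(\mathcal O(P)\otimes\mathcal J)$. Nadel vanishing [La04, 9.4.17] and the Leray sequence give
$$H^1(B,V_0\otimes\omega_B\otimes Q^{-1})=0.$$
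By Serre duality, $\mathrm{Hom}(V_0,Q)=0$. But $V_0$ agrees with $V$ at the generic point of $B$, so the composite $V_0\to V\to Q$ is non-zero. This is a contradiction. ∎

For a $g$-ample $\mathbf Q$-Cartier divisor $H$ we set
$$\mu(H)=\max\{t\in\mathbf R : H-tF\text{ is nef}\}.$$
The maximum exists because $H+cF$ is ample for $c\gg0$ and $g$ has a multisection.

**1.3 Proposition.** *Assume that $L$ is non-negative on every multisection. Let $H$ be a $g$-ample Cartier divisor, and put $\mu=\mu(H)$ and $D=H-\mu F$.*

*(1) If $m\ge1$ and $mH+L$ is $g$-ample, then $V_m=g_*\mathcal O(mH)$ is zero or semistable of slope $m\mu$.*

*(2) $(D+sL)^{d+1}=0$ for all $s\in\mathbf R$.*

*(3) If $L-aF$ is non-negative on every multisection, then $a\le0$.*

**Proof.** A $g$-ample class that is non-negative on all multisections is nef. So for $c>0$:
$$cD+L\ \text{ is nef whenever it is } g\text{-ample}. \tag{$*$}$$

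(A) We claim that $H-tF$ is not pseudo-effective for any $t>\mu$.

Otherwise there is a rational number $t_1>\mu$ such that $H-t_1F$ is big, since it lies between an ample and a pseudo-effective class. Write $H-t_1F\equiv E$ with $E$ effective and $\mathbf Q$-Cartier. Choose a rational $\eta>0$ such that $(Z,\Theta+\eta E)$ is klt over the generic point of $B$. Then
$$mH\equiv K_{Z/B}+(\Theta+\eta E)+\big((m-\eta)D+L\big)+\big(m\mu+\eta(t_1-\mu)\big)F.$$
For $m\gg0$ the class $(m-\eta)D+L$ is $g$-ample, and it is nef by $(*)$. Lemma 1.2, applied to the boundary $\Theta+\eta E$, gives
$$\mu_{\min}(V_m)\ge m\mu+\eta(t_1-\mu).$$
For $m\gg0$ the map $g^*V_m\to\mathcal O(mH)$ is surjective. Hence $mH-(m\mu+\eta(t_1-\mu))F$ is nef, contrary to the definition of $\mu$. This proves the claim.

In particular the nef class $D$ is not big, so
$$D^{d+1}=0. \tag{$**$}$$
By scaling, $(**)$ also holds when $H$ is only $\mathbf Q$-Cartier.

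(B) We prove (1). We have
$$mH\equiv K_{Z/B}+\Theta+(mD+L)+m\mu F,$$
so $(*)$ and (1.2) give $\mu_{\min}(V_m)\ge m\mu$.

Suppose that $V_m$ has a semistable subbundle $V'$ of slope greater than $mt$, for some rational $t>\mu$. Fix $b\in B$. For large and divisible $k$ the bundle $S^kV'\otimes\mathcal O(-kmt\,b)$ is semistable of large slope, so it is globally generated. The multiplication map $S^kV'\to V_{km}$ is non-zero because $Z$ is integral. Thus $km(H-tF)$ is effective, contradicting (A). Hence $\mu_{\max}(V_m)\le m\mu$, and (1) follows. Note that $\mu$ is therefore rational.

(C) Let $m\gg0$ and put $H'=mH+L$. By $(*)$ we have $\mu(H')\ge m\mu$. On the other hand,
$$mH\equiv K_{Z/B}+\Theta+\big(H'-\mu(H')F\big)+\mu(H')F,$$
so (1.2) and (1) give $m\mu\ge\mu(H')$. Thus $\mu(H')=m\mu$, and $(**)$ for $H'$ reads
$$(mD+L)^{d+1}=0.$$
This holds for all large $m$, so $D^{d+1-j}\cdot L^j=0$ for every $j$. This is (2).

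(D) Under the assumption of (3), the class $mD+L-aF$ is nef for $m\gg0$. By (2),
$$0\le(mD+L-aF)^{d+1}=-(d+1)\,a\,(mD+L)^d\cdot F.$$
The last intersection number is positive, so $a\le0$. ∎

Observe that $\mu(H)$ is the only real number $t$ with $(H-tF)^{d+1}=0$, because this expression is a non-constant affine function of $t$.

**1.4 Proposition.** *Assume that $L$ is non-negative on every multisection. Then $g$ is analytically locally trivial. In particular all fibers are irreducible, and if $L$ is nef on one fiber, then it is nef on every fiber.*

**Proof.** With the notation of (1.3), choose $m\gg0$ such that $m\mu$ is an integer, and put $H_1=mH-m\mu F$. By (1.3)(1), all the bundles $g_*\mathcal O(kH_1)$ with $k\ge1$ are semistable of degree zero, hence numerically flat. So $g$ is locally trivial by (0.4)(3).

In a local trivialisation over a disc, the cohomology class of the restriction of $L$ to a fiber does not depend on the fiber. Nefness depends only on this class. As $B$ is connected, the last assertion follows. ∎

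## 2. Base change

**(2.1)** Let $f:X\dashrightarrow Y$ be an almost holomorphic fibration with fibers of dimension $d$. Let $\mathcal F\subset T_X$ be the saturated subsheaf of vector fields tangent to the general fiber, and define $K_{\mathcal F}$ by $\mathcal O(K_{\mathcal F})=(\bigwedge^d\mathcal F)^*$.

The map $f$ is defined in codimension one. There the differential $T_X/\mathcal F\to f^*T_Y$ is generically an isomorphism, and its determinant gives
$$K_X\sim K_{\mathcal F}+f^*K_Y+R \tag{2.1.1}$$
with $R$ effective. By generic smoothness $R$ is vertical.

We fix an effective $\mathbf Q$-divisor $\Theta$ such that $K_{\mathcal F}+\Theta$ is $\mathbf Q$-Cartier and $(X_y,\Theta|_{X_y})$ is klt for general $y$. After shrinking $Y^\circ$ we may assume that $X^\circ\to Y^\circ$ is flat and that all these pairs are klt.

**(2.2)** We apply the reduced fiber theorem ([BLR95], in the form of [Te10, Theorem 3.5.5]) to the closure of the graph of $f$ in $X\times Y$. After desingularising the base, we obtain a projective manifold $T$, a generically finite surjective morphism $\tau:T\to Y$, and a finite morphism
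$$(\pi,g):\mathcal Z\to X\times T$$
with the following properties.

(1) The map $g$ is flat with reduced fibers.

(2) Over a dense open set $T^\circ\subset\tau^{-1}(Y^\circ)$, the family $\mathcal Z$ is the pull-back of $X^\circ\to Y^\circ$.

Note that $\pi$ is surjective, and that it is finite on every fiber of $g$.

Let $B$ be the normalisation of a curve in $T$ that meets $T^\circ$. Put $Z=\mathcal Z\times_TB$ and let $\nu:Z\to X$ be the induced map. The next lemma applies even when $B$ passes through the worst fibers of $f$.

**2.3 Lemma.** *There is an effective $\mathbf Q$-divisor $\Theta_Z$ such that $(Z,\Theta_Z)\to B$ is as in (1.1) and*
$$K_{Z/B}+\Theta_Z\sim_{\mathbf Q}\nu^*(K_{\mathcal F}+\Theta).$$

**Proof.** The conditions of (1.1) on $Z\to B$ hold by construction. Choose $r>0$ such that $r\Theta$ is integral and $\mathcal M=\mathcal O(r(K_{\mathcal F}+\Theta))$ is invertible. Since $\Theta$ is effective, restriction of forms to $\mathcal F$ defines a map
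$$\psi:(\Omega_X^d)^{\otimes r}\to\mathcal M.$$
It is first defined outside a set of codimension two, and it extends to $X$ by normality.

On the smooth locus of $X^\circ\to Y^\circ$, the map $\psi$ identifies $\mathcal M$ with $\omega_{X/Y}^{\otimes r}(r\Theta)$. So $\nu^*\mathcal M$ and $\omega_{Z/B}^{\otimes r}$ are identified at the generic point of $Z$. This determines a $\mathbf Q$-divisor $\Theta_Z$ with
$$\nu^*\mathcal M=\mathcal O\big(r(K_{Z/B}+\Theta_Z)\big).$$
Over $T^\circ$ the divisor $\Theta_Z$ is the pull-back of $\Theta$. Hence it is effective there, and the pair is klt over the generic point of $B$.

It remains to consider the coefficient of a component $G$ of a fiber. Since $\nu$ is finite on $G$, the image $\nu(G)$ has dimension $d$. Choose functions $x_1,\dots,x_d$ on $X$, regular at the generic point of $\nu(G)$, whose restrictions to $\nu(G)$ are algebraically independent. Put
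$$\sigma=(dx_1\wedge\dots\wedge dx_d)^{\otimes r}.$$
The fiber containing $G$ is reduced and we are in characteristic zero. Therefore $\nu^*\sigma$ generates $\omega_{Z/B}^{\otimes r}$ at the generic point of $G$. Under our identification it equals $\nu^*\psi(\sigma)$, which is a regular section of $\nu^*\mathcal M$ at that point. So the coefficient of $G$ in $\Theta_Z$ is non-negative. ∎

## 3. The Main Theorem

**3.1 Proposition.** *In the situation of (2.1), suppose that $L=-(K_{\mathcal F}+\Theta)$ is almost nef over $Y$. Then $L$ is nef.*

**Proof.** We use the family of (2.2). Call a curve in $T$, or its normalisation $B$, *admissible* if it contains a point $t\in T^\circ$ such that $\tau(t)$ is very general in the sense of (0.3)(3). The curves that are not admissible lie in a countable union of proper subvarieties of $T$. Every point of $T$ lies on an admissible curve.

(A) Let $B$ be admissible. Every multisection of $Z\to B$ meets the fiber $X_{\tau(t)}$. So $\nu^*L$ is non-negative on all multisections and is nef on that fiber. By (2.3), Propositions 1.3 and 1.4 apply to $Z\to B$. In particular $\nu^*L$ is nef on every fiber. Varying $B$, we see that $\pi^*L$ is $g$-nef.

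(B) Let $H$ be any $g$-ample Cartier divisor on $\mathcal Z$. We claim that there is a $\mathbf Q$-divisor $\theta(H)$ on $T$ such that
$$H-g^*\theta(H)\ \text{ is nef},\qquad \theta(H)\cdot B=\mu(H|_Z)\ \text{ for all admissible }B.$$

Choose $m$ so large that the following conditions hold:

- the sheaf $V=g_*\mathcal O(mH)$ is locally free and commutes with base change;
- the map $g^*V\to\mathcal O(mH)$ is surjective;
- the divisor $mH+\pi^*L$ is $g$-ample.

Put $\theta(H)=c_1(V)/(m\,\mathrm{rk}V)$. By (1.3)(1), the pull-back of $V$ to any admissible $B$ is semistable of slope $m\mu(H|_Z)$. This gives the formula for $\theta(H)\cdot B$.

It also shows that $V\otimes V^*$ is nef on all admissible curves. By (0.4)(2), $V\otimes V^*$ is numerically flat. Consequently the pull-back of $V$ to *every* smooth curve mapping to $T$ is semistable. Apply this to the normalisation of a curve $C\subset\mathcal Z$, on which $\mathcal O(mH)$ is a quotient of $g^*V$. We get $H\cdot C\ge g^*\theta(H)\cdot C$, which proves the claim.

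(C) Let $H_0$ be the pull-back to $\mathcal Z$ of an ample divisor on $X$, and choose $r>0$ such that $rL$ is Cartier. By (A), the divisors
$$H_k=H_0+kr\,\pi^*L,\qquad k\ge0,$$
are $g$-ample. For admissible $B$, (1.3)(2) gives
$$\big(H_k|_Z-\mu(H_0|_Z)F\big)^{d+1}=0.$$
By the observation following (1.3), this means that $\mu(H_k|_Z)=\mu(H_0|_Z)$. So $\theta(H_k)\equiv\theta(H_0)$ by (0.1). It follows from (B) that
$$\pi^*L+\frac1{kr}\big(H_0-g^*\theta(H_0)\big)$$
is nef for all $k\ge1$. Letting $k\to\infty$, we find that $\pi^*L$ is nef. Since $\pi$ is surjective, $L$ is nef. ∎

By (0.3)(2), the theorem of the introduction follows from the next statement.

**3.2 Theorem.** *Let $(X,\Delta)$ be a projective klt pair and let $f:X\dashrightarrow Y$ be an almost holomorphic fibration.*

*(a) If $f$ is a morphism and $-(K_{X/Y}+\Delta)$ is almost nef over $Y$, then $-(K_{X/Y}+\Delta)$ is nef.*

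*(b) If $Y$ is not uniruled and $-(K_X+\Delta)$ is almost nef over $Y$, then $-(K_X+\Delta)$ is nef.*

**Proof.** (a) By (2.1.1) we have $K_{X/Y}+\Delta\sim_{\mathbf Q}K_{\mathcal F}+\Theta$ with $\Theta=\Delta+R$. Apply (3.1).

(b) After a small $\mathbf Q$-factorialisation [BCHM10], which preserves the hypotheses, we may assume that $X$ is $\mathbf Q$-factorial. Choose a canonical divisor on $Y$ and put
$$L_0=-(K_X+\Delta),\qquad N=f^*K_Y+R,\qquad L=-(K_{\mathcal F}+\Delta).$$
Then $N$ is vertical and $L\equiv L_0+N$.

By [BDPP13] the divisor $K_Y$ is pseudo-effective. Let $A$ be ample on $Y$. For every rational $\varepsilon>0$, the divisor $N+\varepsilon f^*A$ is then $\mathbf Q$-linearly equivalent to an effective vertical divisor. The support of a vertical divisor contains no horizontal subvariety. Letting $\varepsilon\to0$, we see that $N$ is almost nef over $Y$. Hence so is $L$, and $L$ is nef by (3.1).

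It remains to prove that $N\equiv0$. Take a curve $B$ as in the proof of (3.1), with $\tau(t)$ very general for both $L_0$ and $N$, and with $X_{\tau(t)}$ disjoint from the support of $N$. The divisor $\nu^*N$ is supported in fibers of $Z\to B$. These fibers are irreducible by (1.4), so $\nu^*N\equiv aF$ for some $a$.

Since $\nu^*N$ is non-negative on multisections, $a\ge0$. Since $\nu^*L-aF\equiv\nu^*L_0$ is non-negative on multisections, $a\le0$ by (1.3)(3). Thus $\nu^*N\equiv0$.

Every curve through a very general point of $X$ is the image of a curve in some such $Z$. So $N\equiv0$ by (0.1), and $L_0\equiv L$ is nef. ∎

## 4. Applications and an example

We begin with the question of Demailly, Peternell and Schneider. Since klt singularities are rational, the Albanese map of a projective klt pair is a morphism.

**4.1 Corollary.** *Let $(X,\Delta)$ be a projective klt pair. Suppose that some non-empty fiber of $\alpha:X\to\mathrm{Alb}(X)$ meets no curve $C$ with $(K_X+\Delta)\cdot C>0$. Then $-(K_X+\Delta)$ is nef, and $\alpha$ is surjective and analytically locally trivial. If moreover $\Delta=0$ and $X$ is smooth or a threefold, then $\pi_1(X)$ is almost abelian.*

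**Proof.** If $\alpha(X)$ is a point, nefness is the hypothesis. Otherwise let $Y$ be a desingularisation of the Stein factorisation of $\alpha$. It is generically finite over a subvariety of an abelian variety, so it is not uniruled. The map $X\dashrightarrow Y$ is an almost holomorphic fibration.

Every horizontal subvariety meets the given fiber of $\alpha$. By (0.3)(1), $-(K_X+\Delta)$ is almost nef over $Y$, and it is nef by (3.2)(b).

The remaining assertions are known once nefness is established. For the Albanese map see [Ca19] and [Wa22]. For the fundamental group see [Pa97] in the smooth case and [FGSW26] for threefolds. ∎

The next corollary shows that, unless $X$ is rationally connected, a failure of nefness is never due to rational curves alone.

**4.2 Corollary.** *Let $(X,\Delta)$ be a projective klt pair with $X$ not rationally connected. If $-(K_X+\Delta)$ is non-negative on every curve of positive geometric genus, then it is nef.*

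**Proof.** The maximal rationally connected fibration $X\dashrightarrow Y$ is almost holomorphic, and $Y$ has positive dimension and is not uniruled ([HM07], [GHS03]). Suppose that $-(K_X+\Delta)$ is not nef. By (3.2)(b) and (0.3)(1), it is negative on a curve $C$ meeting two distinct very general fibers. The image of $C$ is a curve through a very general point of $Y$, so $C$ is not rational. This is a contradiction. ∎

The theorem can also be read as an existence statement for curves.

**4.3 Corollary.** *Let $f:X\to Y$ be a surjective morphism of projective manifolds with connected fibers. If $f$ is not analytically locally trivial, then every finite subset of $Y$ lies in the image of a curve $C\subset X$ with $K_{X/Y}\cdot C>0$.*

**Proof.** If $-K_{X/Y}$ were nef, then $f$ would be locally trivial ([CH19], [CCM21], [PZ19, Appendix]). So by (3.2)(a) there is a subvariety $W$ mapping onto $Y$ on which $-K_{X/Y}$ is not pseudo-effective. Now apply (0.3)(1). ∎

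The following statement was proved by Chen and Zhang [CZ13] when $-(K_X+\Delta)$ is nef. It was proved in [De21] and [EIM23] when the restricted base locus of $-(K_X+\Delta)$ does not dominate $Y$.

**4.4 Proposition.** *Let $(X,\Delta)$ be a projective klt pair and let $f:X\to Y$ be a surjective morphism with connected fibers onto a projective manifold. If $-(K_X+\Delta)$ is almost nef over $Y$, then $-K_Y$ is pseudo-effective.*

**Proof.** Put $L_0=-(K_X+\Delta)$ and $L=L_0+f^*K_Y$. Use (2.2) and (2.3) with $\Theta=\Delta+R$. Let $B$ be the normalisation of a curve through a very general point of $T$, and let $a=\tau^*K_Y\cdot B$. Then $\nu^*L-aF\equiv\nu^*L_0$ is non-negative on multisections.

If $a>0$, then $\nu^*L$ is also non-negative on multisections, and (1.3)(3) gives a contradiction. Hence $-K_Y$ is non-negative on every curve through a very general point of $Y$. It is pseudo-effective by (0.3)(1). ∎

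**4.5 Example.** Let $Y$ be a smooth curve and let $S\to Y$ be a $\mathbf P_1$-bundle with a section $E$ such that $E^2=-2$. Let $X$ be the blow-up of a point outside $E$. Denote by $G$ the exceptional curve and by $G'$ the other component of its fiber. The pair $(X,E+G)$ is log canonical, and
$$L=-(K_{X/Y}+E+G)\equiv E+2G'.$$
We have $L\cdot E=0$ and $L\cdot G'=-1$. So $G'$ is the only negative curve, and it lies in a fiber. Thus (3.2)(a) fails for log canonical pairs. Taking $Y$ elliptic, so do (3.2)(b) and (4.1).

The intersection matrix of $E$ and $G'$ is negative definite, so $E+2G'$ is the negative part of the Zariski decomposition of $L$. Hence $\mathbf B_-(L)=E\cup G'$ dominates $Y$, although $L$ is almost nef over $Y$.

## References

[BCHM10] Birkar, C.; Cascini, P.; Hacon, C.; McKernan, J.: Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. 23, 405–468 (2010)

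[BDPP13] Boucksom, S.; Demailly, J.-P.; Păun, M.; Peternell, Th.: The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension. J. Alg. Geom. 22, 201–248 (2013)

[BLR95] Bosch, S.; Lütkebohmert, W.; Raynaud, M.: Formal and rigid geometry IV. The reduced fibre theorem. Invent. Math. 119, 361–398 (1995)

[Ca19] Cao, J.: Albanese maps of projective manifolds with nef anticanonical bundles. Ann. Sci. Éc. Norm. Supér. 52, 1137–1154 (2019)

[CCM21] Campana, F.; Cao, J.; Matsumura, S.: Projective klt pairs with nef anti-canonical divisor. Algebr. Geom. 8, 430–464 (2021)

[CH19] Cao, J.; Höring, A.: A decomposition theorem for projective manifolds with nef anticanonical bundle. J. Alg. Geom. 28, 567–597 (2019)

[CZ13] Chen, M.; Zhang, Q.: On a question of Demailly–Peternell–Schneider. J. Eur. Math. Soc. 15, 1853–1858 (2013)

[De21] Deng, Y.: Applications of the Ohsawa–Takegoshi extension theorem to direct image problems. Int. Math. Res. Not. (2021)

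[DPS01] Demailly, J.-P.; Peternell, Th.; Schneider, M.: Pseudo-effective line bundles on compact Kähler manifolds. Internat. J. Math. 12, 689–741 (2001)

[EIM23] Ejiri, S.; Iwai, M.; Matsumura, S.: On asymptotic base loci of relative anti-canonical divisors of algebraic fiber spaces. J. Alg. Geom. 32, 477–517 (2023)

[FGSW26] Fu, X.; Guo, B.; Song, J.; Wang, J.: Fundamental groups of compact Kähler varieties with nef anti canonical bundle. arXiv:2602.07420

[GHS03] Graber, T.; Harris, J.; Starr, J.: Families of rationally connected varieties. J. Amer. Math. Soc. 16, 57–67 (2003)

[HM07] Hacon, C.; McKernan, J.: On Shokurov's rational connectedness conjecture. Duke Math. J. 138, 119–136 (2007)

[HP19] Höring, A.; Peternell, Th.: Algebraic integrability of foliations with numerically trivial canonical bundle. Invent. Math. 216, 395–419 (2019)

[La04] Lazarsfeld, R.: Positivity in algebraic geometry II. Springer 2004

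[MW21] Matsumura, S.; Wang, J.: Structure theorem for projective klt pairs with nef anti-canonical divisor. arXiv:2105.14308

[Pa97] Păun, M.: Sur le groupe fondamental des variétés kählériennes compactes à classe de Ricci numériquement effective. C. R. Acad. Sci. Paris 324, 1249–1254 (1997)

[PS98] Peternell, Th.; Serrano, F.: Threefolds with nef anticanonical bundles. Collect. Math. 49, 465–517 (1998)

[PZ19] Patakfalvi, Zs.; Zdanowicz, M.: On the Beauville–Bogomolov decomposition in characteristic $p\ge0$. arXiv:1912.12742

[Si92] Simpson, C.: Higgs bundles and local systems. Publ. Math. IHÉS 75, 5–95 (1992)

[Te10] Temkin, M.: Stable modification of relative curves. J. Alg. Geom. 19, 603–677 (2010)

[Wa22] Wang, J.: Structure of projective varieties with nef anticanonical divisor: the case of log terminal singularities. Math. Ann. 384, 47–100 (2022)
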